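\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Span}[1]{\langle #1\rangle}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title[Hopf-Galois structures and skew braces]{Hopf-Galois structures and skew braces of arbitrary order: the cyclic Sylow subgroups case}
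\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{12F10, 16T05, 20B35, 20D45}
\keywords{Hopf-Galois structures, holomorph, regular subgroups, skew braces, Z-groups}

\begin{abstract}
Let $\Gamma$ and $G$ be finite groups of the same order, and suppose that one of them has all its Sylow subgroups cyclic.

We give explicit formulas for the number of Hopf-Galois structures of type $G$ on a Galois extension with group $\Gamma$, and for the number of isomorphism classes of skew braces with additive group $G$ and multiplicative group $\Gamma$. Nothing is assumed about the order, or about the other group. In particular, the Hopf-Galois structures on cyclic extensions are counted in every degree.

The proof reduces the problem to skew braces of prime power order, and to an exceptional family whose additive groups include $\PSL_2(\ell)$ and $\SL_2(\ell)$ for every odd prime $\ell$.
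\end{abstract}

\maketitle

\section{Introduction}

\subsection{The general problem, and earlier work}

By the theorem of Greither and Pareigis~\cite{GP}, a Hopf-Galois structure on a finite Galois extension with group $\Gamma$ is given by a regular group of permutations of $\Gamma$ normalised by the translations. The isomorphism class of this group is the \emph{type} of the structure. Write $e(\Gamma,G)$ for the number of structures of type $G$. Byott~\cite{By96} showed that
\begin{equation}\label{eq:byott}
 e(\Gamma,G)=\frac{|\Aut(\Gamma)|}{|\Aut(G)|}\,e'(\Gamma,G),
\end{equation}
where $e'(\Gamma,G)$ counts the regular subgroups of the holomorph $\Hol(G)$ that are isomorphic to $\Gamma$. The number $b(\Gamma,G)$ of conjugacy classes of these subgroups is also the number of isomorphism classes of skew braces with additive group $G$ and multiplicative group $\Gamma$, see~\cite{GV}.

A finite group is a \emph{Z-group} if its Sylow subgroups are cyclic. Campedel, Caranti and Del Corso~\cite{CCD} computed $e$, $e'$ and $b$ for the Z-groups of order $p^2q$, with $p$ odd. Alabdali and Byott~\cite{AB1,AB2} computed them for squarefree orders. Arvind and Panja~\cite{AP} treated $e$ and $e'$ for Z-groups of order $p^kq$, with $p$ and $q$ odd, and Crespo~\cite{Cr} has recently classified the skew braces of odd order $p^2q^2$ with a cyclic normal Sylow $q$-subgroup. For cyclic $\Gamma$, the number $e(\Gamma,G)$ is known when $G$ is nilpotent~\cite{Ko,By07,By13}, and Tsang~\cite{Ts1} determined when it is non-zero. Braces with cyclic additive group were classified by Rump~\cite{Ru1,Ru2}. Damele~\cite{Da1,Da3} has obtained structural results on skew braces in which one of the two groups is a Z-group.

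We compute $e(\Gamma,G)$ and $b(\Gamma,G)$ for all pairs in which at least one of the two groups is a Z-group.

\subsection{The methods}

We fix $\Gamma$ and count the additive operations on it, using the gamma functions of~\cite{CCD}. The odd primes are removed one at a time, starting with the largest. At each step the skew brace is recovered from a quotient, a cyclic ideal, a character and a sign. The conditions on these data split into independent conditions on the factors of a normal series (Theorem~\ref{thm:red}). What remains at the top of the series is either a $2$-group or one of the exceptional groups below.

\subsection{The results}\label{ss:results}

We write $\cC_k$ for a cyclic group of order $k$, $k_p$ for the $p$-part of $k$, $\omega(k)$ for the number of primes dividing $k$, and $\varphi$ for Euler's function. The Klein four-group counts as dihedral, and quaternion means generalised quaternion.

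We call the following groups $L$ \emph{exceptional}, and attach to each a prime $\ell$:
\begin{itemize}
\item $\PSL_2(\ell)$ and $\SL_2(\ell)$, for a prime $\ell\ge5$;
\item $\cC_{3^j}\ltimes V$, where $j\ge1$, $V$ is $\cC_2\times\cC_2$ or $Q_8$, and the action is non-trivial. Here $\ell=3$.
\end{itemize}
Let $\Lambda_1(L)$ be the group $\Span{x}\ltimes\cC_{|L|_\ell}$ of order $|L|$ in which $x$ induces an automorphism of order $\ell-1$. If $\ell\equiv1\pmod4$, let $\Lambda_2(L)$ be the group $\Span{x}\ltimes(\cC_\ell\times\cC_{(\ell+1)/2})$ of order $|L|$ in which $x$ induces an automorphism of order $\ell-1$ on the first factor and inverts the second.

Let $|\Gamma|=|G|=n$. Four cases will occur.
\begin{description}
\item[Case 1] $\Gamma$ and $G$ are Z-groups.
\item[Case 2] $\Gamma$ is a Z-group, and $G=P\ltimes M$. Here $M$ is a Z-group of odd order, and $P$ is a dihedral or quaternion $2$-group in which some cyclic subgroup of index $2$ centralises $M$.
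\item[Case 3] $\Gamma$ is a Z-group, and $G=L\times M$. Here $L$ is exceptional, $M$ is a Z-group of order prime to $|L|$, and $\Gamma$ has a quotient isomorphic to $\Lambda_1(L)$ or $\Lambda_2(L)$.
\item[Case 4] $G$ is a Z-group, and $\Gamma=T\ltimes M$. Here $M$ is a Z-group of odd order, $T$ is a non-cyclic $2$-group with a cyclic subgroup of index $2$, and $4\nmid|G:C_G(G')|$.
\end{description}
Put $m=n/|L|$ in Case~3, and $m=n/n_2$ otherwise. Each group $X\in\{\Gamma,G\}$ has a normal subgroup of order $m$, and its intersection $R(X)$ with $X'$ is cyclic. (In Case~1, $R(X)=X'$.) Set
\[
 g=|R(G)|,\quad d=|G:C_G(R(G))|,\qquad r=|R(\Gamma)|,\quad \delta=|\Gamma:C_\Gamma(R(\Gamma))|.
\]

\begin{theorem}\label{thm:exist}
Let $\Gamma$ and $G$ be groups of the same order, one of which is a Z-group. Then $e(\Gamma,G)\ne0$ if and only if the pair belongs to one of Cases~1--4 and $\gcd(d,r)=1$.
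\end{theorem}

For a prime $q\mid m$, let $\kappa_q\colon G\to\F_q^\times$ describe the action of $G$ on the subgroup of order $q$ of $R(G)$, with $\kappa_q=1$ if $q\nmid g$. It factors through the cyclic group $G/C_G(R(G))$. Define $\beta_q\colon\Gamma\to\F_q^\times$ in the same way. For morphisms $\alpha,\beta\colon\Gamma\to\F_q^\times$ put
\[
 v_q(\alpha,\beta)=\begin{cases}1&\text{if }\beta\in\{1,\alpha\},\\ n_q&\text{otherwise,}\end{cases}
 \qquad
 w_q(\alpha,\beta)=\begin{cases}v_q(1,\beta)&\text{if }\alpha=1,\\ v_q(\alpha,\beta)+v_q(\alpha^{-1},\beta)&\text{if }\alpha\ne1.\end{cases}
\]
Finally let $U=U_2\times\prod_{p\mid m,\ p\nmid r}U_p$, where for odd $p$
\[
 U_p=\{s\in(\Z/n_p\Z)^\times: s\equiv1 \bmod \lcm(p,d_p)\}.
\]
The group $U_2$ and a constant $c$ are given by the following table, in which $t$ is the number of cyclic subgroups of index $2$ in $T$.
\begin{center}\small
\renewcommand{\arraystretch}{1.35}
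\begin{tabular}{l|c|c}
Case&$U_2$&$c$\\\hline\hline
1&$\{s\in(\Z/n_2\Z)^\times: s\equiv1\bmod\lcm(\gcd(4,n),d_2)\}$&$1$\\\hline
2&$(\Z/\frac{n_2}{2}\Z)^\times$&$1$\\\hline
3, $\Lambda_1$&$1$&$\ell\,\varphi(|L|)/\varphi(\ell-1)$\\
3, $\Lambda_2$&$1$&$\frac12\ell(\ell+1)\varphi(|L|)/\varphi(\ell-1)$\\\hline
4, $d$ odd&$1$&$t\,n_2/4$\\
4, $d$ even&$1$&$n_2/4$
\end{tabular}
\end{center}

\begin{theorem}\label{thm:e}
Let $(\Gamma,G)$ belong to one of Cases~1--4, with $\gcd(d,r)=1$. Then
\[
 e(\Gamma,G)=c\,|U|\sum_f\ \prod_{q\mid m}w_q(f^*\kappa_q,\beta_q).
\]
Here $f$ runs over the epimorphisms $\Gamma\to G/C_G(R(G))$, and $f^*$ denotes pull-back. In Case~4 with $d$ even, only the $f$ whose kernel is a Z-group are taken.
\end{theorem}

\begin{theorem}\label{thm:b}
Under the same hypotheses,
\[
 b(\Gamma,G)=2^{\omega(g)}\,b_0\sum_{s\in U}\frac{\varphi(d)\,\varphi(\delta)}{\varphi(\lcm(d,\delta,\ord s))},
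\]
where $b_0$ is as follows.
\begin{enumerate}[(i)]
\item In Cases~1 and~2, $b_0=1$.
\item In Case~3, let $\delta_0=\lcm(\ell-1,\gcd(\delta,|L|))$. Then $b_0=2$ if $\delta_0=\ell-1$, and $b_0=\varphi(\delta_0)/\varphi(\ell-1)$ otherwise.
\item In Case~4, let $K=C_T(M)$, and let $i$ be the index in $\Aut(T)$ of the group of automorphisms that preserve every coset of $K$. Then $b_0=\lceil i/2\rceil$ if $T$ is dihedral or quaternion, or if $T$ is abelian of order at least $8$ and $T/K$ has exponent $|T|/2$. Otherwise $b_0=i$.
\end{enumerate}
\end{theorem}

The number $e'(\Gamma,G)$ follows from~\eqref{eq:byott}. Taking $\Gamma$ cyclic, or $M$ cyclic in Case~3, we obtain the following.

\begin{corollary}
The types of the Hopf-Galois structures on a cyclic extension of degree $n$ are the groups $G$ of order $n$ in Cases~1 and~2. There are exactly $2^{\omega(g)}\varphi(d)|U|$ structures of type $G$.
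\end{corollary}

\begin{corollary}
A Galois extension whose group $\Gamma$ is a Z-group has a Hopf-Galois structure of insoluble type if and only if the quotient of $\Gamma$ by some normal Hall subgroup is $\Lambda_1(L)$ or $\Lambda_2(L)$, for an exceptional $L$ with $\ell\ge5$.
\end{corollary}

\subsection{Other classifications}

For $n=p^2q$ with $p$ odd only Case~1 occurs, and the formulas give the tables of~\cite{CCD}. For instance, let $\Gamma=G$ be non-abelian with centre of order $p$. Then $|U|=p$, and there are $p-1$ maps $f$. Two of them have weight $q+1$ and the others have weight $2q$, so that $e(\Gamma,G)=2p(pq-2q+1)$. For squarefree $n$ the group $U$ is trivial, and Theorem~\ref{thm:b} becomes the formula $2^{\omega(g)}\varphi(\gcd(d,\delta))$ of~\cite{AB2}.

The list of types for cyclic $\Gamma$ is Tsang's~\cite{Ts1}. Damele~\cite{Da3} proved that a simple skew brace with insoluble additive group, whose multiplicative group is a Z-group, has additive group $\PSL_2(\ell)$. He also observed that a construction of Tsang~\cite{Ts2} gives examples for all $\ell\ge5$. Proposition~\ref{prop:exc} shows that for each $\ell\ge5$ there are exactly four skew braces with this additive group and a multiplicative Z-group if $\ell\equiv1\pmod4$, and two otherwise. Pairs in which neither group is a Z-group, such as those of~\cite{CCD2}, are not covered by our formulas.

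\section{The gamma function}

\subsection{Structures on a given group}\label{ss:basic}

All groups are finite. As in~\cite{CCD} we use right skew braces, so that
\[
 x\circ y=x^{\gamma(y)}\,y,
\]
where $\gamma$ is a morphism from the multiplicative group $\Gamma=(\Gamma,\circ)$ to the automorphism group of the additive group $G=(\Gamma,\cdot)$. Conversely, two group operations related in this way by automorphisms $\gamma(y)$ of $G$ form a skew brace. The maps $x\mapsto x\circ y$ make up the corresponding regular subgroup of $\Hol(G)$. We write $x^{\ominus1}$ for the inverse in $\Gamma$, and $\iota(y)$ for $x\mapsto y^{-1}xy$.

A \emph{structure} on a group $(\Gamma,\circ)$ is an operation $\cdot$ such that $(\Gamma,\cdot,\circ)$ is a skew brace. Its \emph{type} is the isomorphism class of $(\Gamma,\cdot)$. An isomorphism class of skew braces with $k$ automorphisms accounts for $|\Aut(G)|/k$ regular subgroups and for $|\Aut(\Gamma)|/k$ structures. By~\eqref{eq:byott}, $e(\Gamma,G)$ is thus the number of structures of type $G$ on $\Gamma$ (compare~\cite{ST}), and $b(\Gamma,G)$ is the number of their orbits under $\Aut(\Gamma)$.

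We use the following standard facts.
\begin{enumerate}
\item A $\gamma(\Gamma)$-invariant subgroup $H$ of $G$ is a subgroup of $\Gamma$, and $H\circ y=Hy$. If $H$ is characteristic in $G$, then $\Gamma$ acts transitively on $G/H$ through $\Hol(G/H)$, and $H$ is a point stabiliser. If $H$ is also normal in $\Gamma$, it is an ideal: both operations pass to the quotient, and $\gamma(H)$ acts trivially on $G/H$.
\item A morphism $\theta$ from $G$ to an abelian group is a morphism for $\circ$ if and only if $\theta(x^{\gamma(y)})=\theta(x)$ for all $x,y$.
\item Reversing the operation $\cdot$ gives the \emph{opposite} structure~\cite{KT}, whose gamma function is $y\mapsto\gamma(y)\iota(y)$.
\end{enumerate}

\subsection{Sub-skew braces}

The first part of the next lemma is Truman's Sylow theorem~\cite{Tr}. The second is a special case of results in~\cite{Da2,Cr}. We include a proof.

\begin{lemma}\label{lem:sylow}
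Consider a skew brace of order $n$.
\begin{enumerate}
\item For each prime $p$ it has a sub-skew brace of order $n_p$.
\item If an ideal $Q$ is a cyclic Sylow subgroup of $G$, there is a sub-skew brace of order $n/|Q|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S$ be a Sylow $p$-subgroup of $\Gamma$ in (1), and a complement to $Q$ in $\Gamma$ in (2). A $p$-group acting on a set of size prime to $p$ has a fixed point. So does a group of order prime to $|Q|$ acting on $Q$ by affine maps, as one sees by averaging.

It follows that $\gamma(S)$ fixes a subgroup $H\le G$ of order $|S|$. Indeed, in (2) either $G$ has a single complement to $Q$, or its complements are the $|Q|$ distinct conjugates $H_0^v$, $v\in Q$, and automorphisms of $G$ act affinely on $v$.

Now $S$ permutes the right cosets of $H$, since $(Hx)\circ s=Hx^{\gamma(s)}s$. In (2) these cosets are the $Hv$, $v\in Q$, and the action is again affine. So $S$ fixes some $Hx$, and $x\circ S=Hx$. Then $x\circ S\circ x^{\ominus1}=H^{\gamma(x)^{-1}}$ is a subgroup for both operations.
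\end{proof}

\subsection{Prime power order}

We quote the following result.

\begin{theorem}[{\cite[Theorem 4.5]{Ko}, \cite[Theorem 6.1]{By07}}]\label{thm:KB}
A structure on a cyclic $p$-group is of cyclic type if $p$ is odd. It is of cyclic, dihedral or quaternion type if $p=2$.
\end{theorem}

The next two lemmas are essentially contained in~\cite{Ko,By07,Ru1}. We prove them because we need to keep track of characters and automorphisms. Put $\mathbf p=4$ if $4\mid p^k$, and $\mathbf p=p$ otherwise. Recall from~\cite[\S3.2.1.2]{Kn} that
\begin{equation}\label{eq:cycle}
 z\mapsto sz+1\text{ is a $p^k$-cycle on }\Z/p^k\Z\iff s\equiv1\pmod{\mathbf p}.
\end{equation}

\begin{lemma}\label{lem:cyc}
Let $(T,\circ)$ be cyclic of order $p^k>1$, with generator $x$. Let $\theta$ be a morphism of $(T,\circ)$ with image of order $p^a$.
\begin{enumerate}
\item The structures of cyclic type on $T$ correspond bijectively to the $s\in(\Z/p^k\Z)^\times$ with $s\equiv1\pmod{\mathbf p}$, where $\gamma(x)$ is the $s$-th power map. The map $\theta$ is a morphism for $\cdot$ if and only if $s\equiv1\pmod{p^a}$.
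\item Let $p=2$, and let $P$ be dihedral or quaternion of order $2^k$. For a structure of type $P$, the subgroup $C$ of index $2$ in $(T,\circ)$ is a cyclic subgroup of $(T,\cdot)$. These structures correspond bijectively to the $s\in(\Z/2^{k-1}\Z)^\times$, where $\gamma(x)$ is the $s$-th power map on $C$. The map $\theta$ is a morphism for $\cdot$ if and only if $a\le1$.
\end{enumerate}
In both cases, pulling back along the $u$-th power map of $(T,\circ)$, with $p\nmid u$, replaces $s$ by $s^u$.
\end{lemma}

\begin{proof}
(1) All subgroups of $(T,\cdot)$ are characteristic, so the two groups have the same subgroups, and $x$ generates both. Identify $(T,\cdot)$ with $\Z/p^k\Z$ so that $x=1$. Then $z\circ x=sz+1$, and the $j$-th power of $x$ under $\circ$ is $1+s+\dots+s^{j-1}$. So $s$ determines the structure, and \eqref{eq:cycle} says which $s$ occur. If $\theta$ is a morphism for both operations, then $\theta(x)^s=\theta(x)$, so $s\equiv1\pmod{p^a}$. Conversely, this congruence gives $1+\dots+s^{j-1}\equiv j\pmod{p^a}$, so $\theta(z)=\theta(x)^z$.

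(2) The number of cyclic subgroups of index $2$ in $P$ is odd, so the $2$-group $\gamma(T)$ fixes one of them. This is a subgroup of $(T,\circ)$, hence it is $C$. By (1), $y=x\circ x$ generates $(C,\cdot)$. Thus $y$ and $x$ are standard generators of $P$, and $\gamma(x)$ is
\[
 y\mapsto y^s,\qquad x\mapsto yx^{-1}.
\]
So $s$ determines the structure. Conversely, for each odd $s$ these formulas define an automorphism $\psi$ of $P$. The permutation $z\mapsto z^\psi x$ exchanges the two cosets of $\Span y$, and its square acts on $\Span y$ by $y^j\mapsto y^{s^2j+1}$. By~\eqref{eq:cycle} it is a $2^k$-cycle, so it yields a structure with parameter $s$. Finally, $P/P'$ has exponent $2$, and $C$ has index $2$ in both groups. This gives the claim on $\theta$.

The last statement holds because $\gamma$ is a morphism.
\end{proof}

\begin{lemma}\label{lem:noncyc}
A non-cyclic group $T$ of order $2^k$ has a structure of cyclic type if and only if it has a cyclic subgroup of index $2$. In that case the following hold.
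\begin{enumerate}
\item These structures form one orbit under $\Aut(T)$. For each of them, the subgroup $C$ of index $2$ in $(T,\cdot)$ is cyclic under $\circ$. Each cyclic subgroup of index $2$ in $T$ arises from exactly $2^{k-2}$ structures.
\item A morphism of $(T,\cdot)$ to an abelian group is a morphism for $\circ$ if and only if it is trivial on $C$.
\item Let $S$ be the stabiliser of a structure. If $T$ is dihedral or quaternion, $S$ induces on $T/T'$ the group of order $2$ that exchanges the two elements outside $C/T'$. If $T$ is abelian and $k\ge3$, then $S$ is generated by the map which fixes $C$ elementwise and multiplies the other elements by the involution $z$ of $C$. In the remaining cases $S$ acts trivially on $T/T'$.
\end{enumerate}
\end{lemma}

\begin{proof}
We list the non-cyclic regular subgroups $N$ of $\Hol(\Z/2^k\Z)$. For $k=2$ there is one, and all claims are immediate. Let $k\ge3$, and let $f\colon x\mapsto sx+1$ and $h\colon x\mapsto(1+2\tau)x+2$ be the elements of $N$ taking $0$ to $1$ and to $2$. Here $\tau$ is defined modulo $2^{k-1}$. By~\eqref{eq:cycle}, $s\equiv3\pmod4$. Also $\tau$ is even, since $h$ has no fixed point.

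Now let $s\equiv3\pmod 4$ and an even $\tau$ be arbitrary. By~\eqref{eq:cycle}, $h$ is transitive on the even residues. It therefore generates the group of all maps
\[
 h_y\colon x\mapsto(1+\tau y)x+y,\qquad y\text{ even},
\]
whose involution is $z\colon x\mapsto x+2^{k-1}$. The group $N=\Span{f,h}$ is regular exactly when $f$ normalises $\Span h$ and $f^2\in\Span h$. Put $w=s-1-\tau$. The conjugate $x\mapsto f(h(f^{-1}(x)))$ is $x\mapsto(1+2\tau)x+2+2w$, so the two conditions read
\[
 2\tau w\equiv0,\qquad(s+1)w\equiv0\pmod{2^k}.
\]
One of $w,\tau$ is $2$ modulo $4$, and the other is divisible by $4$.

If $w\equiv2\pmod4$, the conditions say that $s\equiv-1\pmod{2^{k-1}}$ and $2^{k-2}\mid\tau$. For $\tau=0$, $f$ inverts $h$ and $f^2$ is $1$ or $z$, giving one dihedral and one quaternion group. For $\tau=2^{k-2}$, which requires $k\ge4$, $f$ conjugates $h$ to $h^{-1}z$, giving two semidihedral groups.

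If $\tau\equiv2\pmod4$, the conditions say that $2^{k-2}\mid w$, and $s$ is free. The group $N$ is not cyclic, as it induces a Klein four-group modulo $4$. For $w=0$ we get $2^{k-2}$ groups $\cC_2\times\cC_{2^{k-1}}$. For $w=2^{k-2}$, which requires $k\ge4$, $f$ conjugates $h$ to $hz$, and we get $2^{k-2}$ modular groups.

We have $\gamma(y)=1+\tau y$ for even $y$, and $\gamma(y)=s+\tau(y-1)$ for odd $y$. So a unit $u$ normalises $N$ if and only if $\tau(u-1)\equiv0\pmod{2^k}$. These units form $S$. In each case their index equals the number of subgroups found, so each isomorphism type gives one conjugacy class. The groups found are all the non-cyclic groups of order $2^k$ with a cyclic subgroup of index $2$. Their standard invariants are listed below, with $t$ the number of such subgroups.
\begin{center}
\begin{tabular}{l|c|c|c}
$T$&$|\Aut(T)|$&$t$&$|S|$\\\hline
$Q_8$&$24$&$3$&$4$\\
dihedral, or quaternion with $k\ge4$&$2^{2k-3}$&$1$&$2^{k-1}$\\
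semidihedral&$2^{2k-4}$&$1$&$2^{k-2}$\\
abelian or modular&$2^k$&$2$&$2$
\end{tabular}
\end{center}
As $\Aut(T)$ permutes the $t$ subgroups transitively, each arises from $|\Aut(T)|/(t|S|)=2^{k-2}$ structures. This proves (1). Part (2) follows from $s\equiv3\pmod4$. For (3), in the first three rows the cosets of $T'$ are the residue classes modulo $4$, and $S$ consists of all units, or of those that are $1$ modulo $4$ in the semidihedral case. In the last row $S=\Span{1+2^{k-1}}$, and $z\in T'$ when $T$ is modular.
\end{proof}

\subsection{Lifting and duality}

Let $q$ be an odd prime, and let $\Gamma$ have a non-trivial cyclic normal Sylow $q$-subgroup $Q$. We identify $\F_q^\times$ with the subgroup of order $q-1$ of $(\Z/|Q|\Z)^\times$. Conjugation on $Q$ is then given by a morphism $\beta\colon\Gamma/Q\to\F_q^\times$.

Consider a structure for which $G$ has a normal Sylow $q$-subgroup too. This subgroup is $Q$, it is an ideal, and $(Q,\cdot)$ is cyclic by Theorem~\ref{thm:KB}. Conjugation in $G$ gives a morphism $\alpha\colon G/Q\to\F_q^\times$. The action of $\gamma$ on the subgroup of order $q$ gives a morphism $\chi\colon\Gamma/Q\to\F_q^\times$.

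The dichotomy in the next result is a form of the duality of~\cite{CCD}. For $|Q|=q$ the construction is the twofold semidirect product of~\cite{CGRV}; see also~\cite{Cr}.

\begin{proposition}\label{prop:lift}
\leavevmode
\begin{enumerate}
\item The map $\alpha$ is a morphism for both operations. If $\beta\ne1$, the two operations agree on $Q$. Moreover $\chi=\beta\alpha^{-1}$ or $\chi=\beta$. We put $\eps=1$ if $\chi=\beta\alpha^{-1}$, and $\eps=-1$ otherwise.
\item Conversely, take structures on $\Gamma/Q$ and on $Q$, the latter equal to $\circ$ if $\beta\ne1$. Take $\alpha\colon\Gamma/Q\to\F_q^\times$, a morphism for both operations, and $\eps=\pm1$, with $\eps=1$ if $\alpha=1$. Then exactly $v_q(\alpha^\eps,\beta)$ structures on $\Gamma$ give rise to these data, and they are conjugate under $Q$.
\item A morphism $\theta$ from $\Gamma$ to an abelian $q$-group is a morphism for $\cdot$ if and only if its restriction to $Q$ is one, and $\alpha=1$ or $\theta=1$.
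\end{enumerate}
\end{proposition}

\begin{proof}
(1) By Lemma~\ref{lem:sylow} there is a sub-skew brace $H$ complementing $Q$, which we identify with the quotient. For $h\in H$, the maps $\gamma(h)$ and $\gamma(h)\iota(h)$ act on $Q$ as the powers $\chi(h)$ and $\chi(h)\alpha(h)$. Both depend multiplicatively on $h\in(H,\circ)$, hence so does $\alpha(h)$.

If $\beta\ne1$, then $Q\le\Gamma'$. As $\Aut(Q,\cdot)$ is abelian, $\gamma(Q)$ acts trivially on $Q$, and the operations agree on $Q$. So in all cases $h^{\ominus1}\circ u\circ h=u^{\beta(h)}$ for $u\in Q$. Thus $h\circ u^{\beta(h)}=u\circ h=hu^{\chi(h)\alpha(h)}$, that is,
\[
 h\circ u=hu^{\eta(h)},\qquad\text{where }\eta=\chi\alpha\beta^{-1}.
\]
Let $u$ generate $Q$. The automorphism $\gamma(u)$ is trivial on $G/Q$ and takes $H$ to a conjugate, so it agrees on $H$ with some $\iota(u^j)$. Hence
\[
 h\circ u=h^{\gamma(u)}u=hu^{j(1-\alpha(h))+1},
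\]
and $\eta(h)=(1+j)-j\alpha(h)$ for all $h$. Distinct characters $(H,\circ)\to\F_q^\times$ are linearly independent, so $\eta=1$ or $\eta=\alpha$. This proves (1). It also shows that for all $h\in H$ and $u\in Q$
\begin{equation}\label{eq:hu}
 h\circ u=hu\quad\text{if }\eps=1,\qquad h\circ u=uh\quad\text{if }\eps=-1.
\end{equation}

(2) Passing to the opposite structure replaces $\alpha$ by $\alpha^{-1}$ and $\chi$ by $\chi\alpha$. For $\alpha\ne1$ it therefore changes $\eps$ and preserves $\alpha^\eps$. So we may assume $\eps=1$.

Fix a complement $H$ to $Q$ in $\Gamma$, and give it the structure of $\Gamma/Q$. By~\eqref{eq:hu}, the only candidate having $H$ as a sub-skew brace is
\[
 (h\circ u)(k\circ v)=(hk)\circ(u^{\alpha(k)}v)\qquad(h,k\in H,\ u,v\in Q).
\]
This is a group operation, for which $h\circ u=hu$ and
\[
 (hu)\circ(kv)=\bigl(h^{\gamma(k)}\,u^{\alpha(k)^{-1}\beta(k)\gamma(v)}\bigr)\,kv,
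\]
where $\gamma(k)$ and $\gamma(v)$ refer to the given structures on $H$ and $Q$. The bracket is the image of $hu$ under an automorphism, because $\alpha(h^{\gamma(k)})=\alpha(h)$. So we have a structure with the prescribed data.

Thus each complement in $\Gamma$ is a sub-skew brace of exactly one of the structures to be counted. These structures are conjugate under $Q$, since the complements are. If $\beta=1$ there is one complement, and one structure.

If $\beta\ne1$, the complements in $\Gamma$ are the $|Q|$ sets $\{hv^{1-\beta(h)}:h\in H\}$, with $v\in Q$. Those in $G$ are the sets $\{hw^{1-\alpha(h)}:h\in H\}$, with $w\in Q$. If $\alpha=\beta$, all of them are sub-skew braces, and there is one structure. Let $\alpha\ne\beta$, and suppose $v^{1-\beta(h)}=w^{1-\alpha(h)}$ for all $h$. Raise this to the power $\beta(h)^{-1}$ and multiply over $H$. Non-trivial characters sum to zero, so $v^{|H|}=1$ and $v=1$. Each structure then accounts for only one complement, and there are $|Q|$ structures.

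(3) We have $\theta(h\circ u)=\theta(u)$. By~\eqref{eq:hu}, $\theta$ is a morphism of $G$ if and only if it restricts to a morphism of $(Q,\cdot)$ invariant under the powers $\alpha(h)$. If $\alpha(h)\ne1$, then $\alpha(h)-1$ is prime to $q$, and invariance means $\theta=1$.
\end{proof}

\section{The groups, and the reduction to their factors}

\subsection{The groups and their automorphisms}\label{ss:groups}

A Z-group $X$ has the form $\Span x\ltimes X'$, where $X'$ is a cyclic Hall subgroup of odd order~\cite[Theorem 9.4.3]{Ha}. It is supersoluble, so for each prime $q$ it has a normal Hall subgroup for the primes $\ge q$. Put $k=|X:C_X(X')|$. An automorphism is given by any automorphism of $X'$ together with $x\mapsto x^uy$, where $y\in X'$ and $u\equiv1\pmod k$ is prime to the order of $x$. In particular
\begin{equation}\label{eq:aut}
 |\Aut(X)|=|X'|\,\varphi(|X|)/\varphi(k).
\end{equation}

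Let $m$ be an odd divisor of $n$, prime to $n/m$. We say that a group $X$ of order $n$ is \emph{$m$-split} if it has a normal subgroup $M$ of order $m$ which is a Z-group. For a prime $q\mid m$, let $M_{\ge q}$ and $M_{>q}$ be the Hall subgroups of $M$ for the primes $\ge q$ and $>q$. They are characteristic in $X$. The \emph{factors} of $X$ are
\[
 X_0=X/M,\qquad X_q=M_{\ge q}/M_{>q}\quad(q\mid m).
\]
The index $i$ will run over $0$ and the primes dividing $m$. The action of $X$ on the cyclic group $X_q$ is given by a morphism $\kappa_q^X\colon X\to\F_q^\times$. We put
\[
 \kappa^X=(\kappa_q^X)_q\colon X\to A=\prod_{q\mid m}\F_q^\times.
\]

If $\kappa_q^X=1$, then $X_q$ is a direct factor of $X/M_{>q}$, and $q\nmid|X'|$. If $\kappa_q^X\ne1$, a Sylow $q$-subgroup lies in $X'$. It then centralises all the $X_p$, hence also $M_{>q}$ by coprime action, and so it is normal in $X$. Thus $R(X)=X'\cap M$ is the direct product of these Sylow subgroups, and $C_X(R(X))=\ker\kappa^X$. This agrees with Subsection~\ref{ss:results}.

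Let $\theta$ be a morphism from $X$ to an abelian group. Its part of order prime to $m$ induces a morphism $\theta^{(0)}$ on $X_0$. For $p\mid m$, its $p$-part induces a morphism $\theta^{(p)}$ on $X_p$. These \emph{components} determine $\theta$. Since
\[
 X/X'\cong X_0/X_0'\times\prod_{\kappa_p^X=1}X_p,
\]
they can be prescribed freely, subject to $\theta^{(p)}=1$ whenever $\kappa_p^X\ne1$.

\begin{lemma}\label{lem:iso}
Let $X$ and $Y$ be $m$-split. Isomorphisms $f_i\colon X_i\to Y_i$ are induced by an isomorphism $X\to Y$ if and only if $f_i^*(\kappa^Y)^{(i)}=(\kappa^X)^{(i)}$ for all $i$.
\end{lemma}

\begin{proof}
Necessity is clear. For sufficiency we use induction on $\omega(m)$. Let $q$ be the largest prime dividing $m$. By induction the $f_i$ with $i\ne q$ are induced by an isomorphism $f\colon X/X_q\to Y/Y_q$. Comparing components gives $f^*\kappa_q^Y=\kappa_q^X$. By the Schur-Zassenhaus theorem, $X$ and $Y$ are the semidirect products defined by these characters, so $f$ and $f_q$ combine to an isomorphism.
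\end{proof}

\subsection{The reduction}

Let $\Gamma$ be $m$-split, and put $\beta=\kappa^\Gamma$. Consider a structure for which $(\Gamma,\cdot)$ is $m$-split. The subgroups $M_{\ge q}$ of $(\Gamma,\cdot)$ are characteristic, so they coincide with those of $\Gamma$ and are ideals. The structure thus has a \emph{datum}, consisting of
\begin{itemize}
\item a structure $\cdot_i$ on each factor $\Gamma_i$;
\item the map $\alpha=(\alpha_q)_q=\kappa^{(\Gamma,\cdot)}\colon\Gamma\to A$;
\item the signs $\eps_q$ given by Proposition~\ref{prop:lift} for the groups $\Gamma/M_{>q}$.
\end{itemize}

\begin{theorem}\label{thm:red}
A family $((\cdot_i),\alpha,(\eps_q))$ is the datum of a structure if and only if
\begin{enumerate}[(a)]
\item $\cdot_p$ coincides with $\circ$ whenever $\beta_p\ne1$;
\item $\alpha$ is a morphism of $\Gamma$, each $\alpha^{(i)}$ is a morphism for $\cdot_i$, and $\alpha^{(p)}=1$ whenever $\alpha_p\ne1$;
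\item $\eps_q=1$ whenever $\alpha_q=1$.
\end{enumerate}
There are then $\prod_{q\mid m}v_q(\alpha_q^{\eps_q},\beta_q)$ structures with this datum, and they are conjugate under $R(\Gamma)$.
\end{theorem}

\begin{proof}
We use induction on $\omega(m)$, the case $m=1$ being trivial. We prove the following statement at the same time.
\begin{quote}
$(*)$ A morphism $\theta$ from $\Gamma$ to an abelian group is a morphism for $\cdot$ if and only if each $\theta^{(i)}$ is a morphism for $\cdot_i$, and $\theta^{(p)}=1$ whenever $\alpha_p\ne1$.
\end{quote}
Let $q$ be the largest prime dividing $m$, and $Q=\Gamma_q$. The $q'$-part of $\theta$ factors through $\Gamma/Q$, where $(*)$ holds by induction. The $q$-part is covered by Proposition~\ref{prop:lift}(3). This proves $(*)$.

As $q\nmid|A|$, any morphism $\Gamma\to A$ factors through $\Gamma/Q$. A family satisfying (a)--(c) therefore consists of such a family for $\Gamma/Q$, together with $\cdot_q$, $\alpha_q$ and $\eps_q$. By $(*)$ for $\Gamma/Q$, the conditions that (b) imposes on the components of $\alpha_q$ say precisely that $\alpha_q$ is a morphism for both operations on $\Gamma/Q$. The characterisation and the count now follow from Proposition~\ref{prop:lift} and induction.

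Conjugation by $R(\Gamma)$ is trivial on every factor, so it preserves data. Also $R(\Gamma)$ maps onto $R(\Gamma/Q)$. Given two structures with the same datum, we may thus conjugate one of them so that they agree on $\Gamma/Q$. They are then equal if $\beta_q=1$, and conjugate under $Q\le R(\Gamma)$ if $\beta_q\ne1$.
\end{proof}

Now fix an $m$-split group $G$ of order $n$, and put $\kappa=\kappa^G$. Let $\cL_i$ be the set of pairs $(\cdot_i,\xi_i)$ such that
\begin{itemize}
\item $\cdot_i$ is a structure on $\Gamma_i$, and $\xi_i\colon\Gamma_i\to A$ is a morphism for $\circ$;
\item $\xi_i=f^*\kappa^{(i)}$ for some isomorphism $f\colon(\Gamma_i,\cdot_i)\to G_i$;
\item if $i$ is a prime dividing $r=|R(\Gamma)|$, then $\cdot_i$ coincides with $\circ$ and $\xi_i=1$.
\end{itemize}
Let $\Delta_i$ be the stabiliser of $\beta^{(i)}$ in $\Aut(\Gamma_i)$. It acts on $\cL_i$.

\begin{corollary}\label{cor:local}
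For an element of $\prod_i\cL_i$, let $\alpha\colon\Gamma\to A$ be the morphism with components $\xi_i$. Then, with $g=|R(G)|$,
\[
 e(\Gamma,G)=\sum_{\prod_i\cL_i}\ \prod_{q\mid m}w_q(\alpha_q,\beta_q),\qquad
 b(\Gamma,G)=2^{\omega(g)}\prod_i|\cL_i/\Delta_i|.
\]
\end{corollary}

\begin{proof}
For such an $\alpha$ we have $\alpha_p\ne1$ if and only if $\kappa_p\ne1$. In that case $\kappa^{(p)}=1$, so $\alpha^{(p)}=1$. By Theorem~\ref{thm:red} and Lemma~\ref{lem:iso}, the data of the structures of type $G$ are thus the elements of $\prod_i\cL_i$, together with a free choice of $\eps_q$ for each $q\mid g$. Summing over the signs gives the first formula.

Structures with the same datum lie in one orbit of $\Aut(\Gamma)$, so $b(\Gamma,G)$ is the number of orbits on data. Automorphisms preserve the signs. By Lemma~\ref{lem:iso}, the group they induce on the factors is exactly $\prod_i\Delta_i$.
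\end{proof}

\section{The exceptional groups}

We use Dickson's description of the subgroups of $\PGL_2(\ell)$, for an odd prime $\ell$; see~\cite[II.8]{Hu}. A subgroup of order prime to $\ell$ is cyclic, dihedral, $A_4$, $S_4$ or $A_5$, and each of its elements has order dividing $\ell-1$ or $\ell+1$. The cyclic subgroups of order $\ell+1$ are conjugate and act regularly on the projective line. Each has a dihedral normaliser $E$ of order $2(\ell+1)$. A cyclic subgroup whose order divides $\ell+1$ and exceeds $2$ lies in one of them, and has the same normaliser. Recall also that $\PGL_2(\ell)$ is the automorphism group of both $\PSL_2(\ell)$ and $\SL_2(\ell)$.

The subgroups found below are of the kind constructed from factorisations in~\cite{BC,Ts2}.

\begin{proposition}\label{prop:exc}
Let $L$ be exceptional.
\begin{enumerate}
\item The Z-groups that occur as regular subgroups of $\Hol(L)$ are $\Lambda_1(L)$ and, if $\ell\equiv1\pmod4$, $\Lambda_2(L)$.
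\item Each gives exactly two conjugacy classes, both of length $\ell(\ell^2-1)/2$.
\item The stabiliser in $\Aut(L)$ of such a subgroup $N$ induces on $N/N'$ the group generated by the $\ell$-th power map.
\end{enumerate}
\end{proposition}

\begin{proof}
In the first two steps we allow $\ell=3$, and we show in addition that every transitive Z-subgroup of the holomorph is regular.

\emph{Step 1: the group $S=\PSL_2(\ell)$.} The holomorph consists of the maps $[a,b]\colon y\mapsto a^{-1}yb$, with $a,b\in\PGL_2(\ell)$ and $aS=bS$. We regard it as a subgroup of $\PGL_2(\ell)^2$, on which $\Aut(S)$ acts by simultaneous conjugation. Let $N$ be a transitive Z-subgroup, with projections $X$ and $D$. Then $S\subseteq XD$, so $\ell$ divides the order of one of them. By symmetry, assume it divides $|X|$.

As $\ell$ is the largest prime dividing $|\PGL_2(\ell)|$, the Z-group $X$ has a normal subgroup of order $\ell$. So $X$ lies in the stabiliser $B$ of a point of the projective line. Then $D$ is transitive on the line, and the same argument shows $\ell\nmid|D|$. Thus $D$ is cyclic, or dihedral of twice odd order. In the second case $|D|/2$ is an odd divisor of $\ell\pm1$. In both cases $|D|\le\ell+1$, so $D$ is regular on the line. Since its Sylow $2$-subgroups are cyclic and non-trivial, $D$ contains an odd permutation, and $D\not\le S$. Therefore
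\[
 N(B,D)=(B\times D)\cap\Hol(S)
\]
has order $|B||D|/2=|S|$. It contains $N$, so $N=N(B,D)$.

Conversely, let $D$ be any Z-subgroup regular on the line. Then $N=N(B,D)$ is regular, because $B\cap D=1$. Its Sylow subgroups of odd order are cyclic, as $\gcd(|B|,|D|)=2$. One of $B\cap S$ and $D\cap S$ has odd order, so a Sylow $2$-subgroup of $N$ embeds in $D$ or in $B$, and is cyclic too. The group $N$ projects onto $B$ and onto $D$, so $N'=B'\times D'$. It follows that $N\cong\Lambda_1(S)$ if $D$ is cyclic, and $N\cong\Lambda_2(S)$ if $D$ is dihedral.

The cyclic groups $D$ form one conjugacy class, with normalisers $E$ as above. A dihedral $D$ requires $\ell\equiv1\pmod4$, and has index $2$ in the normaliser $E$ of $D'$. Now $E$ has two dihedral subgroups of index $2$, each containing one of its two classes of reflections. The point stabilisers in $E$ are generated by the reflections of one class, so exactly one of the two subgroups is regular. Hence for $\ell\equiv1\pmod 4$ the dihedral groups $D$ exist and form one class, again with normalisers $E$.

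As $D$ is transitive, the pairs $(B,D)$ with $D$ of a given kind are conjugate. The stabiliser of a pair is $B\cap E=\Span\sigma$, of order $2$. The groups $N(B,D)$ and $N(D,B)$ thus give the two classes in (2).

\emph{Step 2: the group $\SL_2(\ell)$.} Its holomorph consists of the maps $[a,b]$ with $a,b\in\GL_2(\ell)$ and $\det a=\det b$. It maps onto $\Hol(S)$ with kernel $\{[1,\pm1]\}$. By Step~1 and a comparison of orders, a transitive Z-subgroup is the full preimage $\tilde N$ of some $N(B,D)$ or $N(D,B)$. These preimages are regular. We show that they are Z-groups, and by symmetry we consider $N=N(B,D)$.

If $D$ is cyclic, let $\bar b$ be a generator. If $D$ is dihedral, let $\bar b$ be one of its involutions commuting with $\sigma$; there is one, as their number is odd. Since $\bar b\notin S$, it has a lift $b$ whose determinant generates $\F_\ell^\times$. The matrix $b$ has no eigenvector, so $\F_\ell[b]$ is a field with $\ell^2$ elements. In this field $b$ is a non-square, since its norm is one. The involution $\sigma$ normalises the field. It does not centralise it, because $\sigma$ fixes a point of the line. Hence $b^\sigma=b^\ell$.

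Choose a basis in which $B$ is triangular and $\sigma$ is diagonal. Put $a=\mathrm{diag}(\det b,1)$ and $x=[a,b]\in\tilde N$. Then $x^\sigma=[a,b^\ell]=x^\ell$. If $x^j=1$, then $a^j=b^j$ is scalar, so $b^j=1$. The order of $x$ is therefore divisible by $(\ell^2-1)_2=|\tilde N|_2$, and $\tilde N$ is a Z-group. Its derived subgroup has odd order and maps isomorphically onto $N'$. So $\tilde N$ is $\Lambda_1$ or $\Lambda_2$ of $\SL_2(\ell)$, according as $D$ is cyclic or dihedral.

The group $\tilde N/\tilde N'$ has order $(\ell-1)|D/D'|$, and the two factors have greatest common divisor $2$. The order of $x$ in this group is divisible by both factors and by $|\tilde N|_2$. So $x$ generates it, and $\sigma$ acts as the $\ell$-th power on $\tilde N/\tilde N'$ and on its quotient $N/N'$. This completes the proof for $\PSL_2(\ell)$ and $\SL_2(\ell)$.

\emph{Step 3: the group $L=\cC_{3^j}\ltimes V$.} Let $W$ be the subgroup of index $3$ in $\cC_{3^j}$. Both $W$ and $V$ are characteristic in $L$. The quotient $L_1=L/W$ is $\PSL_2(3)$ or $\SL_2(3)$, and $L_2=L/V$ is $\Z/3^j\Z$. The group $L$ is the fibre product of $L_1$ and $L_2$ over $\Z/3\Z$. Hence $\Aut(L)$ and $\Hol(L)$ are the fibre products of the corresponding groups for $L_1$ and $L_2$, over those for $\Z/3\Z$. In particular, $\Aut(L)$ maps onto $\Aut(L_1)$ with kernel of order $3^{j-1}$.

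Let $N$ be a regular Z-subgroup, with projections $N_1$ and $N_2$. By Steps~1 and~2, $N_1$ is regular and $|N_1'|=3$. So the Hall subgroup $N'$ is the Sylow $3$-subgroup of $N$. Then $N_2'$ is a Sylow $3$-subgroup of the transitive group $N_2$, and it consists of translations. Hence $N_2$ is the group $F$ of all maps $y\mapsto\pm y+k$. The fibre product of $N_1$ and $F$ has order $3^{j-1}|N_1|=|L|$, so it equals $N$.

Conversely, take any regular Z-subgroup $N_1$ of $\Hol(L_1)$, and let $N$ be this fibre product. It is an extension of the translations by $W$ with quotient $N_1$, so it is regular, and its Sylow $2$-subgroups are cyclic. Its image in $F$ is transitive, so it has an element of order $3^j$. Thus $N$ is a non-abelian Z-group, and $N\cong\Lambda_1(L)$. The bijection $N\mapsto N_1$ is $\Aut(L)$-equivariant, and $N/N'=N_1/N_1'$. All claims follow from those for $L_1$.
\end{proof}

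\section{Proof of Theorems~\ref{thm:exist}, \ref{thm:e} and \ref{thm:b}}

\subsection{The possible pairs}

The insoluble case below starts from the same ingredients as~\cite{Da3}, among them the following theorem.

\begin{theorem}[Suzuki~\cite{Su}]\label{thm:suzuki}
Let $G$ be insoluble, with cyclic Sylow subgroups for all odd primes, and dihedral or quaternion Sylow $2$-subgroups. Then $G$ has a subgroup $L\times M$ of index at most $2$, where $M$ is a Z-group, and $L$ is $\PSL_2(\ell)$ or $\SL_2(\ell)$ for a prime $\ell\ge5$.
\end{theorem}

\begin{proposition}\label{prop:pairs}
Let $\Gamma$ and $G$ be the two groups of a skew brace, and suppose one of them is a Z-group. Then both are $m$-split for some $m$ such that $G_0$ is a $2$-group or is exceptional. If $G$ is not a Z-group and $G_0$ is a $2$-group, then $G_0$ is dihedral or quaternion.
\end{proposition}

\begin{proof}
Suppose first that $G$ is a Z-group, with normal $2$-complement $M$. Then $M$ is a point stabiliser for the action of $\Gamma$ through the $2$-group $\Hol(G/M)$. As $|M|$ is odd, $M$ is the kernel of this action, and is normal in $\Gamma$. For odd $p$, Lemma~\ref{lem:sylow} shows that a Sylow $p$-subgroup of $\Gamma$ is a regular subgroup of $\Hol(\Z/n_p\Z)$. Its element taking $0$ to $1$ has a multiplier of $p$-power order, so it is an $n_p$-cycle by~\eqref{eq:cycle}. Thus $\Gamma$ is $|M|$-split.

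Now let $\Gamma$ be a Z-group. By Lemma~\ref{lem:sylow} and Theorem~\ref{thm:KB}, the Sylow subgroups of odd order of $G$ are cyclic. Also there is a sub-skew brace $P$ of order $n_2$, with $(P,\cdot)$ cyclic, dihedral or quaternion. If $G$ has a normal $2$-complement we are done, so assume it has none. By Burnside's transfer theorem, $(P,\cdot)$ is not cyclic.

We claim that $G$ has no subgroup of index $2$. Otherwise the characteristic subgroup $O^2(G)$ meets $P$ in a proper subgroup of $(P,\circ)$. By Lemma~\ref{lem:cyc}(2) this intersection is cyclic under $\cdot$. It is a Sylow $2$-subgroup of $O^2(G)$, so $O^2(G)$ has a normal $2$-complement. Then so has $G$, a contradiction.

If $G$ is insoluble, Theorem~\ref{thm:suzuki} now gives $G=L\times M$. The orders of $L$ and $M$ are coprime, in view of the Sylow subgroups of $G$. So $|M|$ is prime to $|\Hol(L)|$, and $M$ is normal in $\Gamma$ as in the first paragraph.

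Let $G$ be soluble. Put $O=O_{2'}(G)$, $\bar G=G/O$ and $F=O_2(\bar G)$. Since $C_{\bar G}(F)\le F$, the group $\bar G/F$ embeds in $\Out(F)$. It is non-trivial and has no subgroup of index $2$. As $F$ is cyclic, dihedral or quaternion, this forces $F$ to be $\cC_2\times\cC_2$ or $Q_8$, and $|\bar G/F|=3$. Let $M$ be the normal $3$-complement of the Z-group $O$. A Sylow $3$-subgroup of $G/M$ is cyclic and contains $O/M$. So $G$ induces a $2$-group of automorphisms on $O/M$, which must be trivial. The preimage of $F$ in $G/M$ is therefore $V\times O/M$ with $V\cong F$, and $G/M=\cC_{3^j}\ltimes V$ is exceptional. Finally, $\Gamma$ has a normal Hall subgroup for the primes $\ge5$, so it is $|M|$-split too.
\end{proof}

From now on $\Gamma$ and $G$ are groups as in the conclusion of Proposition~\ref{prop:pairs}, one of them a Z-group. By Corollary~\ref{cor:local}, $e(\Gamma,G)\ne0$ exactly when all the $\cL_i$ are non-empty. It remains to determine these sets and the orbits of the $\Delta_i$. Note that $\kappa^{(p)}$ and $\beta^{(p)}$ have images of orders $d_p$ and $\delta_p$.

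\subsection{The odd primes}\label{ss:odd}

Let $p\mid m$. If $p\mid r$, then $\delta_p=1$. The set $\cL_p$ is then empty if $p\mid d$, and has one element otherwise.

Let $p\nmid r$, and let $E_p$ be the set of the $\varphi(d_p)$ epimorphisms from $\Gamma_p$ onto the image of $\kappa^{(p)}$. Two epimorphisms from a cyclic group onto the same group differ by an automorphism. So Lemma~\ref{lem:cyc}(1) gives $\cL_p=U_p\times E_p$.

The group $\Delta_p$ consists of the units $u\equiv1\pmod{\delta_p}$ of $\Z/n_p\Z$, acting by $(s,\xi)\mapsto(s^u,\xi^u)$. The stabiliser of $(s,\xi)$ is given by $u\equiv1$ modulo $\lcm(d_p,\delta_p,\ord s)$. The orbit therefore has length $\varphi(\lcm(d_p,\delta_p,\ord s))/\varphi(\delta_p)$, and
\begin{equation}\label{eq:orbits}
 |\cL_p/\Delta_p|=\sum_{s\in U_p}\frac{\varphi(d_p)\,\varphi(\delta_p)}{\varphi(\lcm(d_p,\delta_p,\ord s))}.
\end{equation}

\subsection{Cases 1 and 2}\label{ss:12}

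Let $\Gamma_0$ be a cyclic $2$-group, and let $E_2$ be the set of epimorphisms from $\Gamma_0$ onto the image of $\kappa^{(0)}$.

If $G_0$ is cyclic we are in Case~1, and $\cL_0=U_2\times E_2$ by Lemma~\ref{lem:cyc}(1).

Let $G_0$ be dihedral or quaternion. By Lemma~\ref{lem:cyc}(2), $\cL_0$ is empty unless $\kappa^{(0)}$ is trivial on a cyclic subgroup of index $2$. By coprime action, this means that such a subgroup of a Sylow $2$-subgroup centralises $M$, which is Case~2. Since $\Aut(G_0)$ is transitive on the cyclic subgroups of index $2$, we then have $\cL_0=U_2\times E_2$ again.

In both cases the argument above shows that $|\cL_0/\Delta_0|$ is given by~\eqref{eq:orbits} with $p=2$.

\subsection{Case 3}

Let $G_0=L$ be exceptional, and suppose $\cL_0\ne\emptyset$. By Proposition~\ref{prop:exc}, $\Lambda=\Gamma_0$ is $\Lambda_1(L)$ or $\Lambda_2(L)$. Now $L/L'$ is trivial if $\ell\ge5$. If $\ell=3$ it is a $3$-group, while $\Lambda/\Lambda'$ is a $2$-group. So a morphism to $A$ for both operations is trivial, and $\kappa^{(0)}=1$. By coprime action, a complement to $M$ in $G$ centralises $M$. Thus $G=L\times M$, and we are in Case~3.

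Conversely, in Case~3 the set $\cL_0$ consists of all structures of type $L$ on $\Lambda$, paired with $\xi_0=1$. We have $|\Aut(L)|=|L|_\ell(\ell^2-1)$. By~\eqref{eq:byott}, \eqref{eq:aut} and Proposition~\ref{prop:exc},
\[
 |\cL_0|=\frac{|\Lambda'|\,\varphi(|L|)}{\varphi(\ell-1)}\cdot\frac{\ell(\ell^2-1)}{|L|_\ell(\ell^2-1)}=c.
\]

The group $\Aut(\Lambda)$ induces on the cyclic group $\Lambda/\Lambda'$ the invertible powers $u\equiv1\pmod{\ell-1}$. The character $\beta^{(0)}$ has order $\gcd(\delta,|L|)$. So $\Delta_0$ is normal in $\Aut(\Lambda)$, with quotient
\[
 \{u\in(\Z/\delta_0\Z)^\times:u\equiv1\bmod\ell-1\}
\]
of order $\varphi(\delta_0)/\varphi(\ell-1)$. By Proposition~\ref{prop:exc}, $\cL_0$ consists of two orbits of $\Aut(\Lambda)$, and the stabiliser of a point has image $\Span\ell$ in this quotient. As $\delta_0$ divides $\ell^2-1$, the image has order $1$ if $\delta_0=\ell-1$, and order $2$ otherwise. Each of the two orbits splits into as many $\Delta_0$-orbits as the index of this image. Hence $|\cL_0/\Delta_0|=b_0$.

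\subsection{Case 4}

Let $T=\Gamma_0$ be a non-cyclic $2$-group, so that $G$ is a Z-group and $d=|G:C_G(G')|$. By Lemma~\ref{lem:noncyc}, $\cL_0\ne\emptyset$ if and only if $T$ has a cyclic subgroup of index $2$ and $d_2\le2$. This is Case~4.

The set $\cL_0$ is then in bijection with the $t\,n_2/4$ structures of cyclic type on $T$. If $d$ is odd, $\xi_0=1$. If $d$ is even, $\xi_0$ is the character of order $2$ with kernel $C$. So each epimorphism $T\to\cC_2$ with cyclic kernel occurs $n_2/4$ times, and no other occurs.

The group $\Aut(T)$ is transitive on $\cL_0$, with stabiliser $S$. Hence $|\cL_0/\Delta_0|$ is the number of orbits of $S$ on the $\Aut(T)$-orbit $\mathcal E$ of $\beta^{(0)}$. The kernel of $\beta^{(0)}$ is $K=C_T(M)$, so $|\mathcal E|=i$. We apply Lemma~\ref{lem:noncyc}(3).
\begin{itemize}
\item If $T$ is $\cC_2\times\cC_2$ or $Q_8$, then $\Aut(T)$ induces $S_3$ on $T/T'$, and $S$ induces a transposition. For $i=1,3,6$ there are $1,2,3$ orbits respectively.
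\item For the other dihedral and quaternion groups, $\Aut(T)$ and $S$ induce the same group of order $2$ on $T/T'$. So $i\le2$, and there is one orbit.
\item If $T$ is abelian of order at least $8$, then $z$ is the only involution that is a square. It lies outside $K$ exactly when $T/K$ has exponent $|T|/2$. In that case $S$ acts freely on $\mathcal E$, with $i/2$ orbits. Otherwise $S$ acts trivially.
\item In the remaining cases $S$ acts trivially on $\mathcal E$.
\end{itemize}
Thus $|\cL_0/\Delta_0|=b_0$.

\subsection{Conclusion}

We have shown that all the $\cL_i$ are non-empty if and only if the pair belongs to one of Cases~1--4 and $\gcd(d,r)=1$. Together with Proposition~\ref{prop:pairs}, this proves Theorem~\ref{thm:exist}.

As we run over $\prod_i\cL_i$, the map $\alpha$ runs over the epimorphisms from $\Gamma$ onto $\kappa(G)\cong G/C_G(R(G))$, and each occurs $c\,|U|$ times. In Case~4 with $d$ even, only those with $\ker\alpha^{(0)}$ cyclic occur, and these are the ones whose kernel is a Z-group. Corollary~\ref{cor:local} now gives Theorem~\ref{thm:e}.

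For Theorem~\ref{thm:b} we multiply the numbers $|\cL_i/\Delta_i|$, and use~\eqref{eq:orbits} and the multiplicativity of $\varphi$. The primes not covered by~\eqref{eq:orbits} are those dividing $r$ and, in Cases~3 and~4, those dividing $n/m$. They do not divide $|U|$ and have $d_p\le2$. So they contribute a factor $1$ to each term of the sum in Theorem~\ref{thm:b}, and the proof is complete.\qed

\begin{remark}
The proof also gives the lengths of the conjugacy classes of regular subgroups in Cases~1 and~2. Take a structure with parameter $s\in U$, and let $h$ be the product of the $n_q$ with $\alpha_q^{\eps_q}=\beta_q\ne1$. By Theorem~\ref{thm:red} and Subsections~\ref{ss:odd} and~\ref{ss:12}, its orbit under $\Aut(\Gamma)$ has length $(r/h)\,\varphi(\lcm(d,\delta,\ord s))/\varphi(\delta)$. By~\eqref{eq:aut}, the corresponding class in $\Hol(G)$ has length
\[
 \frac{|\Aut(G)|\,\varphi(\lcm(d,\delta,\ord s))}{h\,\varphi(n)}.
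\]
\end{remark}

\end{document}
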